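\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\bbU}{\mathbb{U}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{\textbf{Reconstructing Arrays from Subarrays of Side Nearly $\sqrt{n}$}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The \emph{$k$-deck} of an $n\times n$ array is the multiset of all arrays obtained from it by deleting $n-k$ rows and $n-k$ columns. The definition in $d$ dimensions is analogous. The $k$-deck is known to determine the array for some $k=O(\sqrt n)$ when $d=1$, $k=O(n^{2/3})$ when $d=2$, and $k=O(n^{d/(d+1)})$ in general. Zhang and Zhong asked whether a single exponent smaller than $1$ works in all dimensions.

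This paper answers the question affirmatively, with the exponent $1/2+o(1)$. Every $d$-dimensional array of side $n$, over any alphabet, is shown to be determined by its $k$-deck whenever $k\geq \sqrt{n}\,(4\log n)^{12d}$. This improves the known exponent for every $d\geq 2$ and matches, up to logarithmic factors, the best known bound for words. Bounds of the same form follow for principal subarrays, ordered hypergraphs and permutation patterns.
\end{abstract}

\section{Introduction}\label{sec:intro}

How short can the subsequences of a word be if their multiset is to determine the word? This question, known as the $k$-deck problem, goes back to Kalashnik~\cite{kalashnik}. For words of length $n$, subsequences of length $k=\lfloor n/2\rfloor+1$ suffice~\cite{manvel}. Scott~\cite{scott} lowered this to $O(\sqrt{n\log n})$, and Krasikov and Roditty~\cite{KR} to $O(\sqrt n)$. The order of the last bound has not been improved since 1997. In the other direction, Dud\'ik and Schulman~\cite{DS} proved that $k\geq\exp(\Omega(\sqrt{\log n}))$ is necessary.

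In two dimensions, deletions of symbols are replaced by criss-cross deletions, i.e., deletions of entire rows and columns. K\'os, Ligeti and Sziklai~\cite{KLS} showed in 2009 that an $n\times n$ array is determined by its $k\times k$ subarrays for some $k=O(n^{2/3})$. Zhang and Zhong~\cite{ZZdeck} extended this to $k=O(n^{d/(d+1)})$ in $d$ dimensions. Since this exponent tends to $1$, they asked whether there is an absolute constant $\alpha<1$ such that $k=O(n^\alpha)$ suffices for every $d$. The question is raised again in~\cite{ZZtrace}. Both upper bounds use only the entrywise sum of the subarrays. By counting, that sum cannot give a smaller exponent (see Section~\ref{sec:results}).

In this paper we show that the full deck gives the exponent $1/2+o(1)$ in every fixed dimension. The plan of the proof comes from the criss-cross deletion correcting codes of Bitar, Welter, Smagloy, Wachter-Zeh and Yaakobi~\cite{bitar}. Their codes attach to every column a label, written in a strip of $\log n$ rows, and treat the labels as one word over a large alphabet. A one-dimensional tool applied to that word then handles the column direction, and the rows are treated in the same way. The labels need not identify the columns. They only have to differ on the pairs of columns that could be confused. In the deck problem the array is arbitrary, so labels cannot be written into it. We \emph{compute} them instead. The label of a slice is a weighted average over its subarrays of polylogarithmic side, chosen to tell two particular slices apart.

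For this plan to work, the labels must be bounded on all slices, the two relevant labels must not be too close, and products of labels must be visible in the deck. We obtain the first two properties by the multiscale Fourier method that Burudgunte, Valiant and Wang~\cite{BVW} introduced for trace reconstruction of words. We use it in a form close to that of~\cite{OAI}, where tuples are indexed by their last position, localized by Gaussian masks, and compared through a chain of products of at most four Fourier coefficients. That scheme is due to these works. Their theorems concern random traces of discrete words, so we give a full proof of the version that we need, which is for complex sequences. The third property comes from the classical square-root saving in the polynomial approximation of the exponential function (see, e.g.,~\cite{SV}). Passing to the first slice in which two arrays differ is also a step in the dimension reduction of~\cite{ZZtrace}.

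Section~\ref{sec:def} fixes the notation and introduces the statistics that serve as labels. Section~\ref{sec:results} summarizes the results. In Section~\ref{sec:deck} we prove that a deck of size about $\sqrt n$ determines these statistics up to a very small error. In Section~\ref{sec:seq} we separate two complex sequences by one statistic. Section~\ref{sec:arrays} labels the slices and proves the main theorem, and Section~\ref{sec:concl} lists what remains open.

\section{Definitions and Preliminaries}\label{sec:def}

We write $[n]\triangleq\{1,\dots,n\}$, $\ii\triangleq\sqrt{-1}$ and $\bbU\triangleq\{z\in\mathbb C:|z|\leq1\}$. The binary and natural logarithms are $\log$ and $\ln$. Let $\Sigma$ be an alphabet with at least two symbols. A \emph{$d$-dimensional array of side $n$} is a map $\bX:[n]^d\to\Sigma$. For $d=0$ this is a single symbol. The \emph{slice} $\bX_u$ is the $(d-1)$-dimensional array obtained by fixing the last index to $u$.

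For tuples $\bj^{(\nu)}\in[n]^{m_\nu}$, $\nu\in[d]$, we denote by $\bX[\bj^{(1)},\dots,\bj^{(d)}]$ the $m_1\times\dots\times m_d$ array whose entry in position $(l_1,\dots,l_d)$ is $\bX(j^{(1)}_{l_1},\dots,j^{(d)}_{l_d})$. The tuples may be unsorted and may have repeated entries. A subset of $[n]$ is identified with its increasing tuple.

\begin{definition}[Decks]
For $k\in[n]$, the \emph{$k$-deck} of $\bX$ is the multiset of the arrays $\bX[I_1,\dots,I_d]$, where $I_1,\dots,I_d$ run independently over the $k$-subsets of $[n]$. The \emph{principal $k$-deck} is the multiset of the arrays $\bX[I,\dots,I]$ with $|I|=k$. We denote by $\kappa_d(n)$ the least $k$ for which distinct $d$-dimensional arrays of side $n$ have distinct $k$-decks.
\end{definition}

If $k_1,\dots,k_d\leq k$, then every choice of subsets of sizes $k_1,\dots,k_d$ extends to a choice of $k$-subsets in exactly $\prod_\nu\binom{n-k_\nu}{k-k_\nu}>0$ ways. Hence the $k$-deck determines the multiset of all $k_1\times\dots\times k_d$ subarrays. In the same way, the principal $k$-deck determines all smaller principal decks.

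Our statistics weight a tuple of positions by exponentials of its gaps. For $\rho\geq0$, the allowed rates of these exponentials form the disc
\[
\cR_\rho\triangleq\{\zeta\in\mathbb C:|\zeta-\rho|\leq\rho\}=\{\zeta\in\mathbb C:|\zeta|^2\leq2\rho\operatorname{Re}\zeta,\ \operatorname{Re}\zeta\geq0\}.
\]
Thus a rate that oscillates must also decay. For $\bj\in[n]^m$ and $u\in[n]$, let $\sigma_u(\bj)\triangleq(\sgn(j_1-u),\dots,\sgn(j_m-u))$.

\begin{definition}[Kernels]
A \emph{kernel of order $m\geq1$ and width $\rho$} is a function $K:[n]^m\to\bbU$ of the form
\[
K(\bj)=\prod_{u=1}^n\varphi(\sigma_u(\bj)),
\]
where $\varphi:\{-1,0,1\}^m\to\bbU$ satisfies $\varphi(\sigma)\in\{e^{-\zeta}:\zeta\in\cR_\rho\}$ for every $\sigma$ with no zero entry.
\end{definition}

\begin{definition}[Statistics]
An \emph{$(m,\rho)$-statistic} of $d$-dimensional arrays is a function
\[
\Phi(\bX)=n^{-(m_1+\dots+m_d)}\sum_{\bj^{(1)},\dots,\bj^{(d)}}Q\big(\bX[\bj^{(1)},\dots,\bj^{(d)}]\big)\prod_{\nu=1}^dK_\nu(\bj^{(\nu)}),
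\]
where $K_\nu$ is a kernel of order $m_\nu\leq m$ and width $\rho$, the tuple $\bj^{(\nu)}$ runs over $[n]^{m_\nu}$, and $Q$ is any function with values in $\bbU$.
\end{definition}

Every statistic takes values in $\bbU$. The following rules for building kernels are proved in Appendix~\ref{app:kernels}. For a nonempty $A\subseteq[m]$ we put $j_A\triangleq\max_{l\in A}j_l$.

\begin{lemma}\label{lem:kernels}
\begin{enumerate}
\item A kernel of width $\rho$ remains one after complex conjugation or after adding variables on which it does not depend. It is also a kernel of every larger width.
\item The product of kernels of widths $\rho$ and $\rho'$ is a kernel of width $\rho+\rho'$.
\item The indicators of $j_A\leq j_B$ and of $j_A<j_B$ are kernels of width $0$. For $\zeta\in\cR_\rho$, the functions $e^{-\zeta j_A}$ and $e^{-\zeta\max(j_B-j_A,0)}$ are kernels of width $\rho$.
\end{enumerate}
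\end{lemma}

We use two classical results. The first follows from the Poisson inequality for the subharmonic function $\ln|P|$, see~\cite[Ch.~2]{ransford}. Let $P$ be a polynomial with $|P|\leq2$ on $\bbU$, and suppose that $|P(e^{-\ii\omega})|\leq\tau$ for all $\omega$ in a measurable set $Z\subseteq[-\pi,\pi]$. Then, for $|z_0|<1$,
\begin{equation}\label{eq:poisson}
|P(z_0)|\leq2\tau^{\mu},\qquad\text{where }\ \mu=\frac1{2\pi}\int_Z\frac{1-|z_0|^2}{|e^{-\ii\omega}-z_0|^2}\,d\omega .
\end{equation}
The second is Bernstein's theorem~\cite[Thm.~8.2]{trefethen}. Let $\eta>0$, and let $f$ be an entire function with $|f|\leq B$ on the ellipse $\{\cos(a+\ii\eta):a\in\mathbb R\}$. Then, for every integer $D\geq0$, some polynomial $p$ of degree at most $D$ satisfies
\begin{equation}\label{eq:bernstein}
\max_{[-1,1]}|f-p|\leq\frac{2Be^{-\eta D}}{e^\eta-1}.
\end{equation}

\section{Main Results}\label{sec:results}

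The proof has two halves. Theorem~\ref{thm:deck} shows that arrays with the same deck have almost the same statistics. Theorem~\ref{thm:seq} and Lemma~\ref{lem:label} show that distinct arrays have noticeably different statistics. Comparing the two estimates gives the following bounds.

\emph{Upper bound:} (Theorem~\ref{thm:main}) For all $n\geq2$ and $d\geq1$,
\[
\kappa_d(n)\leq\big\lceil\sqrt n\,(4\log n)^{12d}\big\rceil .
\]
Hence the question of~\cite{ZZdeck} has a positive answer, with any $\alpha>1/2$. The bound remains $n^{1/2+o(1)}$ as long as $d=o(\log n/\log\log n)$.

\emph{Symmetric deletions:} (Corollary~\ref{cor:principal}) At the cost of a factor $d$, the bound holds for principal decks. In particular, an ordered graph on $n$ vertices is determined by its induced subgraphs, and a permutation of $[n]$ by its patterns, of size $O(\sqrt n\log^{24}n)$, counted with multiplicity. The bound that follows from~\cite{KLS} is $O(n^{2/3})$.

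\emph{Comparison with words:} If two words have the same $k$-deck, then so do the arrays obtained by repeating them along $d-1$ further directions. Therefore $\kappa_d(n)\geq\kappa_1(n)$. An exponent below $1/2$ in any dimension would thus improve the bound of~\cite{KR} for words.

\emph{Comparison with sums:} For a binary array, the sum of the $k$-deck has $k^d$ entries, each an integer between $0$ and $n^{kd}$. It takes at most $(2n)^{dk^{d+1}}$ values, so it can determine all $2^{n^d}$ arrays only if $k^{d+1}\geq n^d/(d\log 2n)$. For $d\geq2$, our bound is therefore out of reach of any argument that uses only this sum.

\section{From Decks to Statistics}\label{sec:deck}

This section proves the first half of the argument.

\begin{theorem}\label{thm:deck}
Let $d,m\geq1$ be integers, let $\rho\geq1$, and let $L$ satisfy $e^L\geq\max\{4n\rho,\,d(m+1)\}$. Put $D\triangleq\lceil3\sqrt{n\rho L}\,\rceil$ and assume that $m+(m+1)D\leq k\leq n$. If $\bX$ and $\bY$ have the same $k$-deck, then every $(m,\rho)$-statistic $\Phi$ satisfies
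\[
|\Phi(\bX)-\Phi(\bY)|\leq4d(m+1)e^{-L}.
\]
\end{theorem}

The reason is that the deck determines every statistic whose weights are low-degree polynomials in the gaps, as the following example illustrates.

\begin{example}
For a binary word $\bx$, consider $\sum_{i<i'}x_ix_{i'}\binom{i'-i-1}{2}$. The binomial coefficient counts the ways of choosing two more positions between $i$ and $i'$. The sum is therefore the number of subsequences of length $4$ that begin and end with $1$, and it can be read from the $4$-deck.
\end{example}

It remains to replace exponentials by polynomials.

\begin{claim}\label{claim:approx}
Under the assumptions of Theorem~\ref{thm:deck}, for every $\zeta\in\cR_\rho$ there is a polynomial $p_\zeta$ of degree at most $D$ such that $|e^{-\zeta g}-p_\zeta(g)|\leq e^{-L}$ for all $g\in[0,n]$.
\end{claim}

\begin{IEEEproof}
Put $\eta\triangleq\sqrt{L/(n\rho)}$. Since $D\leq n$ and $\rho\geq1$, we have $\eta\leq1$. Write $\zeta=\lambda+\ii\theta$ and $f(z)\triangleq\exp(-\zeta n(1-z)/2)$. For $z=\cos(a+\ii\eta)=\cos a\cosh\eta-\ii\sin a\sinh\eta$, the Cauchy--Schwarz inequality and $|\zeta|^2\leq2\rho\lambda$ give
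\[
\operatorname{Re}(\zeta z)\leq\sqrt{\lambda^2\cosh^2\eta+\theta^2\sinh^2\eta}=\sqrt{\lambda^2+|\zeta|^2\sinh^2\eta}\leq\lambda+\rho\sinh^2\eta .
\]
As $\sinh^2\eta\leq2\eta^2$ for $\eta\leq1$, we get $|f|\leq e^{n\rho\eta^2}=e^L$ on the ellipse. Moreover, $\eta D\geq3L$ and $2/\eta\leq2\sqrt{n\rho}\leq e^L$. By~\eqref{eq:bernstein}, the error of approximation on $[-1,1]$ is at most $(2/\eta)e^{L-3L}\leq e^{-L}$. The substitution $g=n(1-z)/2$ proves the claim.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:deck}]
Consider one kernel $K$ of $\Phi$, of order $m'\leq m$. A tuple $\bj\in[n]^{m'}$ is specified by its set of values $I=\{i_1<\dots<i_r\}$ and by the surjection $\pi:[m']\to[r]$ with $j_l=i_{\pi(l)}$. Put $i_0\triangleq0$ and $i_{r+1}\triangleq n+1$, and define the gaps $g_l(I)\triangleq i_{l+1}-i_l-1$ for $0\leq l\leq r$. The vector $\sigma_u(\bj)$ depends only on $\pi$ and on which element of $I$, or which gap, contains $u$. Inside a gap it has no zero entry. Hence
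\[
K(\bj)=c_\pi\prod_{l=0}^re^{-\zeta_{\pi,l}\,g_l(I)},\qquad|c_\pi|\leq1,\quad\zeta_{\pi,l}\in\cR_\rho .
\]
In all $d$ kernels, replace each exponential by its polynomial from Claim~\ref{claim:approx}, and call the resulting function $\widetilde\Phi$. Each summand has at most $d(m+1)$ replaced factors, and the original factors lie in $\bbU$. Therefore, on every array,
\begin{equation}\label{eq:tilde}
|\Phi-\widetilde\Phi|\leq(1+e^{-L})^{d(m+1)}-1\leq2d(m+1)e^{-L}.
\end{equation}

We now show that the $k$-deck determines $\widetilde\Phi$. Fix the $d$ surjections and expand each polynomial in the basis $\binom g0,\dots,\binom gD$. This writes $\widetilde\Phi(\bX)$ as a linear combination, with coefficients independent of $\bX$, of sums
\begin{equation}\label{eq:binom}
\sum_{|I_1|=r_1,\dots,|I_d|=r_d}Q'\big(\bX[I_1,\dots,I_d]\big)\prod_{\nu=1}^d\prod_{l=0}^{r_\nu}\binom{g_l(I_\nu)}{b_{\nu,l}},
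\end{equation}
with $r_\nu\leq m$, $b_{\nu,l}\leq D$ and some function $Q'$. For each $\nu$, the inner product counts the sets $I'_\nu\supseteq I_\nu$ that have exactly $b_{\nu,l}$ elements in the $l$-th gap of $I_\nu$ for every $l$. Such a set has size $k_\nu\triangleq r_\nu+\sum_lb_{\nu,l}\leq k$. Conversely, every set of size $k_\nu$ arises from exactly one $I_\nu$, which occupies fixed ranks in it. Thus~\eqref{eq:binom} is the sum of a fixed function over all $k_1\times\dots\times k_d$ subarrays of $\bX$, and is determined by the $k$-deck. It follows that $\widetilde\Phi(\bX)=\widetilde\Phi(\bY)$, and~\eqref{eq:tilde} gives the theorem.
\end{IEEEproof}

\section{Separating Complex Sequences}\label{sec:seq}

In this section we develop the one-dimensional tool that will be applied to the word of labels. From here on we let $n\geq16$ and put
\[
M\triangleq\lceil\log\log n\rceil,\qquad\ell\triangleq2^M,\qquad\text{so that }\ \log n\leq\ell<2\log n .
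\]
A \emph{monomial statistic} of order $m$ and width $\rho$ is a function of $\bx\in\bbU^n$ of the form
\begin{equation}\label{eq:monomial}
\Psi(\bx)=n^{-m}\sum_{\bj\in[n]^m}K(\bj)\prod_{l=1}^mx^{*}_{j_l},
\end{equation}
where $K$ is a kernel of order $m$ and width $\rho$. The star indicates that the factors belonging to a fixed set of indices $l$ are conjugated.

\begin{theorem}\label{thm:seq}
Let $0<\delta\leq1/n$, $t\in[n]$ and $\bx,\by\in\bbU^n$. Assume that $x_u=y_u$ for all $u<t$ and that $|x_t-y_t|\geq\delta$. Then there is a monomial statistic $\Psi$ of order at most $\ell^2$ and width $200\ell^2$ such that
\[
|\Psi(\bx)-\Psi(\by)|\geq\delta^{32\ell^{16}}.
\]
\end{theorem}

\noindent\emph{Intuition:} A kernel of small width can weight the absolute position of a tuple only by a very low frequency. It can use a frequency $\beta$ on a gap, provided that it damps the gap at a rate of about $\beta^2$. We start with a difference that is visible at a constant frequency. Following~\cite{BVW,OAI}, we multiply up to four Fourier coefficients whose frequencies almost cancel. This moves the high frequencies into the gaps and lowers the overall frequency from $\beta$ to $\beta^2$. After $M$ rounds the overall frequency is at most $1/n$.

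\subsection{The Induction}

The \emph{profile} $s$ of the statistic~\eqref{eq:monomial} is defined by letting $s_{\bx}(u)$ be the part of~\eqref{eq:monomial} with $\max_lj_l=u$. It is $0$ for $u\notin[n]$. Its order and width are those of the statistic, and the conjugate of a profile is again a profile. We will repeatedly use that
\begin{equation}\label{eq:profile}
\sum_u|s_{\bx}(u)|\leq1,\qquad\sum_u|s_{\by}(u)|\leq1,\qquad s_{\bx}(u)=s_{\by}(u)\ \text{ for }u<t .
\end{equation}
For $0\leq h\leq M$ define
\[
\beta_h\triangleq2^{-2^h},\qquad\lambda_h\triangleq\beta_h/32,\qquad\Delta_h\triangleq\delta^{21\cdot2^{16h}},\qquad\eps_h\triangleq\Delta_h^{2^{14}} .
\]
Then $\beta_{h+1}=\beta_h^2$ and $\Delta_{h+1}=\eps_h^4$. Also $1/\beta_h<n$ for $h<M$, and $\beta_M\leq1/n$. Define Gaussian windows by
\[
w_h(v)\triangleq e^{-\gamma_hv^2},\qquad\gamma_h\triangleq\frac{\lambda_{h+1}^2}{\ln(1/\eps_h)}\ \text{ for }h<M,\qquad\gamma_M\triangleq0 .
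\]
Note that $\gamma_{h+1}\leq\gamma_h/2$. To a profile $s$ we associate the polynomial
\[
P_{s,h}(z)\triangleq\sum_{v\geq0}\big(s_{\bx}(t+v)-s_{\by}(t+v)\big)w_h(v)z^v ,
\]
which is bounded by $2$ on $\bbU$.

\begin{definition}[Good profiles]
A profile $s$ is \emph{good at level $h$} if it has order at most $4^h$ and width $200(4^h-1)$, and $|P_{s,h}(e^{-\lambda_h-\ii\theta})|\geq\Delta_h$ for some real $\theta$ with $|\theta|\leq\beta_h$.
\end{definition}

\begin{lemma}\label{lem:step}
If some profile is good at level $h<M$, then some profile is good at level $h+1$.
\end{lemma}

We first deduce the theorem from this lemma, whose proof takes the next two subsections.

\begin{IEEEproof}[Proof of Theorem~\ref{thm:seq}]
The profile $s_{\bx}(u)=x_u/n$ has order $1$ and width $0$, and $|P_{s,0}(0)|\geq\delta/n$. Let $\tau$ be the maximum of $|P_{s,0}(e^{-\lambda_0-\ii\theta})|$ over $|\theta|\leq\beta_0=1/2$. Apply~\eqref{eq:poisson} to $P_{s,0}(e^{-\lambda_0}z)$ with $z_0=0$ and $\mu=1/(2\pi)$. This gives $\tau\geq(\delta/(2n))^{2\pi}\geq\delta^{6\pi}\geq\Delta_0$, so this profile is good at level $0$.

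By Lemma~\ref{lem:step}, some profile $s$ is good at level $M$. Let $\theta$ be its frequency and put $\zeta\triangleq\lambda_M+\ii\theta$. Since $|\zeta|^2\leq2\beta_M^2\leq64\lambda_M$, we have $\zeta\in\cR_{200}$. By Lemma~\ref{lem:kernels}, $\Psi(\bx)\triangleq\sum_us_{\bx}(u)e^{-\zeta u}$ is a monomial statistic of order at most $4^M=\ell^2$ and width $200\ell^2$. Using~\eqref{eq:profile}, $w_M\equiv1$ and $\lambda_Mt\leq1/32$, we obtain
\[
|\Psi(\bx)-\Psi(\by)|=e^{-\lambda_Mt}\,|P_{s,M}(e^{-\zeta})|\geq\tfrac12\,\delta^{21\ell^{16}}\geq\delta^{32\ell^{16}} .
\]
\end{IEEEproof}

\subsection{Products of Fourier Coefficients}

Fix a profile $s$ that is good at level $h<M$. We drop the subscript $h$ from the parameters and mark those of level $h+1$ with a prime. For real $\omega$ define
\[
F(\omega)\triangleq\sum_{v\in\mathbb Z}s_{\bx}(t+v)w(v)e^{-\ii\omega v},\qquad G(\omega)\triangleq\sum_{v\in\mathbb Z}s_{\by}(t+v)w(v)e^{-\ii\omega v}.
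\]
By~\eqref{eq:profile}, we have $|F|,|G|\leq1$ and $F(\omega)-G(\omega)=P_{s,h}(e^{-\ii\omega})$. Put $\tau\triangleq\Delta^{2560}$, and note that $\eps\leq\tau^6$ and $\tau\leq n^{-2560}$. Let
\[
Z\triangleq\{\omega\in[-\beta,\beta]:|F(\omega)-G(\omega)|<\tau\}.
\]

\begin{claim}\label{claim:measure}
The Lebesgue measure of $Z$ is less than $\beta/2$.
\end{claim}

\begin{IEEEproof}
Let $z_0=e^{-\lambda-\ii\theta}$ be the point at which $|P_{s,h}|\geq\Delta$. We have $1-|z_0|^2\geq\lambda=\beta/32$. For $|\omega|\leq\beta$ we also have $|e^{-\ii\omega}-z_0|^2\leq\lambda^2+(\omega-\theta)^2\leq5\beta^2$. If the claim fails, then $\mu\geq1/(640\pi)>1/2048$ in~\eqref{eq:poisson}. This gives $\Delta\leq2\tau^{1/2048}=2\Delta^{5/4}$, which is false because $\Delta<1/16$.
\end{IEEEproof}

We say that the factor $F(\omega)$ has frequency $\omega$ and that the factor $\overline{F(\omega)}$ has frequency $-\omega$. A \emph{balanced product} $\Pi(F)$ is a product of two, three or four such factors, whose frequencies lie in $[-\beta,\beta]$ and have a sum in $[-\beta'/2,\beta'/2]$. We write $\Pi(G)$ for the same expression in $G$.

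\begin{claim}\label{claim:product}
Some balanced product satisfies $|\Pi(F)-\Pi(G)|>\eps$.
\end{claim}

\begin{IEEEproof}
Suppose that all balanced products agree to within $\eps$. Let $W\triangleq[-\beta,\beta]\setminus Z$. We will show that $|F-G|<\tau$ at a point of $W$, contrary to the definition of $W$.

\emph{Moduli:} For $\omega\in W$ we have $|F(\omega)|+|G(\omega)|\geq\tau$. The balanced product $F(\omega)\overline{F(\omega)}$ shows that $|F(\omega)|^2$ and $|G(\omega)|^2$ differ by at most $\tau^6$. Hence
\begin{equation}\label{eq:moduli}
\big||F(\omega)|-|G(\omega)|\big|\leq\tau^5,\qquad|F(\omega)|,\,|G(\omega)|\geq\tau/3 .
\end{equation}

\emph{Phases:} For $\omega\in W$ let $U(\omega)\triangleq\arg F(\omega)-\arg G(\omega)\in\mathbb R/2\pi\mathbb Z$. Let $\|\cdot\|$ denote the distance to $0$ in this group. For nonzero complex numbers $z,z'$ with $a=\|\arg z-\arg z'\|$,
\begin{equation}\label{eq:angle}
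|z-z'|^2=(|z|-|z'|)^2+4|z||z'|\sin^2(a/2),
\end{equation}
and so $a\leq2|z-z'|/\sqrt{|z||z'|}$. By~\eqref{eq:moduli}, every balanced product whose factors are evaluated at points of $W$ therefore satisfies
\begin{equation}\label{eq:phase}
\|\arg\Pi(F)-\arg\Pi(G)\|\leq2\tau^6(3/\tau)^4=162\tau^2 .
\end{equation}

\emph{Chaining:} By Claim~\ref{claim:measure}, there is a point $\omega^\star\in W\cap[0,\beta/2]$. Let $J\triangleq1/\beta$, which is an integer smaller than $n$, and let $c_j\triangleq j\omega^\star/J$ for $0\leq j\leq J$. The set of $\omega\in[-\beta,\beta/2]$ with $\omega\in Z$ or $\omega+c_j\in Z$ has measure less than $\beta$. We can thus choose $\omega_j$ with $\omega_j,\omega_j+c_j\in W$. Put $A_j\triangleq U(\omega_j+c_j)-U(\omega_j)$, so that $A_0=0$.

For $j\in[J]$, the frequencies in
\[
F(\omega_j+c_j)\,\overline{F(\omega_j)}\;\overline{F(\omega_{j-1}+c_{j-1})}\,F(\omega_{j-1})
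\]
sum to $\omega^\star/J\in[0,\beta'/2]$. Hence~\eqref{eq:phase} gives $\|A_j-A_{j-1}\|\leq162\tau^2$. The frequencies in $F(\omega^\star)\overline{F(\omega_J+\omega^\star)}F(\omega_J)$ sum to $0$, and so $\|U(\omega^\star)-A_J\|\leq162\tau^2$. Adding these $J+1\leq n$ inequalities yields $\|U(\omega^\star)\|\leq162n\tau^2$. By~\eqref{eq:moduli} and~\eqref{eq:angle},
\[
|F(\omega^\star)-G(\omega^\star)|\leq\tau^5+162n\tau^2<\tau ,
\]
which is the required contradiction.
\end{IEEEproof}

\subsection{Passing to the Next Level}

We now turn the product of Claim~\ref{claim:product} into a new profile.

\begin{IEEEproof}[Proof of Lemma~\ref{lem:step}]
Let the product have $r\in\{2,3,4\}$ factors, with frequencies $\omega_1,\dots,\omega_r$. For suitable $s^{(l)}\in\{s,\bar s\}$,
\[
\Pi(F)-\Pi(G)=\sum_{\mathbf v\in\mathbb Z^r}E(\mathbf v)\prod_{l=1}^rw(v_l)e^{-\ii\omega_lv_l},\qquad E(\mathbf v)\triangleq\prod_{l=1}^rs^{(l)}_{\bx}(t+v_l)-\prod_{l=1}^rs^{(l)}_{\by}(t+v_l).
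\]
By~\eqref{eq:profile}, $\sum_{\mathbf v}|E(\mathbf v)|\leq2$, and $E(\mathbf v)=0$ when all the $v_l$ are negative.

\emph{Fixing the order:} Partition $\mathbb Z^r$ into $r!\leq24$ regions according to the order of the coordinates, breaking ties by index. The contribution $T$ of some region has $|T|\geq\eps/24$. After renumbering the factors, this region is $\mathcal C=\{v_1\prec v_2\prec\dots\prec v_r\}$, where each $\prec$ stands for either $<$ or $\leq$. Only points with $v_r\geq0$ contribute to $T$.

\emph{Replacing the windows by damping:} Comparing exponents shows that
\begin{equation}\label{eq:split}
\prod_{l=1}^rw(v_l)=w'(v_r)\,e^{-\lambda'v_r}\,e^{-\lambda'(v_r-v_1)}\prod_{l=1}^re^{-a_lv_l^2+b_lv_l},
\end{equation}
where $(a_1,b_1)=(\gamma,-\lambda')$, $(a_r,b_r)=(\gamma-\gamma',2\lambda')$, and $(a_l,b_l)=(\gamma,0)$ for $1<l<r$. All the $a_l$ lie in $[\gamma/2,\gamma]$. Let $\xi_1,\dots,\xi_r$ be independent centered Gaussian variables with variances $2a_l$. Then
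\[
e^{-a_lv^2+b_lv}=e^{b_l^2/(4a_l)}\;\mathbb E\big[e^{\ii\xi_lb_l/(2a_l)}e^{-\ii\xi_lv}\big],\qquad\prod_{l=1}^re^{b_l^2/(4a_l)}\leq e^{9\lambda'^2/(4\gamma)}=\eps^{-9/4}.
\]
Substituting into~\eqref{eq:split} gives $|T|\leq\eps^{-9/4}\,\mathbb E|T(\boldsymbol\xi)|$, where
\[
T(\boldsymbol\xi)\triangleq\sum_{\mathbf v\in\mathcal C,\ v_r\geq0}E(\mathbf v)\,w'(v_r)\,e^{-\lambda'v_r}e^{-\lambda'(v_r-v_1)}\prod_{l=1}^re^{-\ii(\omega_l+\xi_l)v_l}.
\]
We always have $|T(\boldsymbol\xi)|\leq2$. Since $\beta'=32\lambda'$, the Gaussian tail bound gives
\[
\Pr\big[|\xi_l|>\beta'/8\big]\leq2e^{-\beta'^2/(256\gamma)}=2\eps^4 .
\]
The event that some $|\xi_l|$ exceeds $\beta'/8$ thus contributes at most $16\eps^4$ to $\mathbb E|T(\boldsymbol\xi)|$. Consequently, we can fix $\boldsymbol\xi$ with all $|\xi_l|\leq\beta'/8$ such that
\begin{equation}\label{eq:large}
|T(\boldsymbol\xi)|\geq\eps^{13/4}/24-16\eps^4\geq\eps^4=\Delta' .
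\end{equation}

\emph{The new profile:} Put $\Omega_l\triangleq\sum_{j\leq l}(\omega_j+\xi_j)$ for $l\in[r]$, $\theta'\triangleq\Omega_r$, and $\zeta_l\triangleq\lambda'-\ii\Omega_l$ for $l<r$. The product is balanced, so $|\theta'|\leq\beta'/2+4\beta'/8=\beta'$. For $l<r$ we have $|\Omega_l|\leq3(\beta+\beta'/8)\leq3.2\beta$. Hence $|\zeta_l|^2\leq11\beta^2=352\lambda'$, and $\zeta_l\in\cR_{200}$. Define
\[
s'_{\bx}(u)\triangleq\sum_{u_1\prec\dots\prec u_r=u}\ \prod_{l=1}^rs^{(l)}_{\bx}(u_l)\prod_{l=1}^{r-1}e^{-\zeta_l(u_{l+1}-u_l)} .
\]
Expand each $s^{(l)}$ over its own tuple and concatenate the $r$ tuples. Then $u_l$ is the maximum of the $l$-th block, and $u$ is the maximum of the whole tuple. By Lemma~\ref{lem:kernels}, $s'$ is a profile of order at most $4^{h+1}$ and width $4\cdot200(4^h-1)+3\cdot200=200(4^{h+1}-1)$. Finally, summation by parts gives
\[
\sum_{l=1}^r(\omega_l+\xi_l)v_l=\theta'v_r-\sum_{l=1}^{r-1}\Omega_l(v_{l+1}-v_l),
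\]
so that $T(\boldsymbol\xi)=P_{s',h+1}(e^{-\lambda'-\ii\theta'})$. By~\eqref{eq:large}, $s'$ is good at level $h+1$.
\end{IEEEproof}

\section{Labeling the Slices}\label{sec:arrays}

We can now prove the main result and its version for symmetric deletions.

\begin{theorem}\label{thm:main}
Let $n\geq2$, $d\geq1$ and $\sqrt n\,(4\log n)^{12d}\leq k\leq n$. Then two $d$-dimensional arrays of side $n$ with the same $k$-deck are equal.
\end{theorem}

\begin{cor}\label{cor:principal}
Let $n\geq2$, $d\geq1$ and $d\lceil\sqrt n\,(4\log n)^{12d}\rceil\leq k\leq n$. Then a $d$-dimensional array of side $n$ is determined by its principal $k$-deck. In particular, a $d$-uniform hypergraph on the ordered set $[n]$ is determined by the multiset of its induced ordered subhypergraphs on $k$ vertices. For $d=2$, a permutation of $[n]$ is determined by the multiset of its patterns of length $k$.
\end{cor}

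The next lemma carries out the indexing idea of~\cite{bitar}. A statistic in dimension $d-1$ labels the slices, and Theorem~\ref{thm:seq} is applied to the two words of labels. The labeling is chosen for one pair of slices only. Earlier slices receive equal labels in the two arrays, and nothing is required of the later labels except that they lie in $\bbU$.

\begin{lemma}\label{lem:label}
Let $n\geq16$, $d\geq0$ and $\delta_d\triangleq n^{-(32\ell^{16})^d}$. For any distinct $d$-dimensional arrays $\bX,\bY$ of side $n$, there is an $(\ell^{2d},200\ell^{2d})$-statistic $\Phi$ with $|\Phi(\bX)-\Phi(\bY)|\geq\delta_d$.
\end{lemma}

\begin{IEEEproof}
We use induction on $d$. For $d=0$, take the indicator of the symbol $\bX$.

Let $d\geq1$, and let $t$ be the least index with $\bX_t\neq\bY_t$. By induction, some $(\ell^{2d-2},200\ell^{2d-2})$-statistic $\Lambda$ satisfies $|\Lambda(\bX_t)-\Lambda(\bY_t)|\geq\delta_{d-1}$. Define the words of labels $\bx,\by\in\bbU^n$ by
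\[
x_u\triangleq\Lambda(\bX_u),\qquad y_u\triangleq\Lambda(\bY_u).
\]
They agree before position $t$, they differ by at least $\delta_{d-1}$ in position $t$, and $\delta_{d-1}\leq1/n$. Theorem~\ref{thm:seq} gives a monomial statistic $\Psi$, with a kernel $K$ of order $m\leq\ell^2$ and width $200\ell^2$, such that $|\Psi(\bx)-\Psi(\by)|\geq\delta_d$.

It remains to check that
\[
\Phi(\bX)\triangleq\Psi(\bx)=n^{-m}\sum_{\bj\in[n]^m}K(\bj)\prod_{l=1}^m\Lambda^*(\bX_{j_l})
\]
is a statistic with the stated parameters. Let $K_1,\dots,K_{d-1}$ and $Q$ be the kernels and the function that define $\Lambda$. Expand the $l$-th factor over its own tuples $\bj^{(1,l)},\dots,\bj^{(d-1,l)}$. For $\nu<d$, let $\bj^{(\nu)}$ be the concatenation of $\bj^{(\nu,1)},\dots,\bj^{(\nu,m)}$. Its weight is $\prod_lK_\nu^*(\bj^{(\nu,l)})$. By Lemma~\ref{lem:kernels}, this is a kernel of order at most $m\ell^{2d-2}\leq\ell^{2d}$ and width $200\ell^{2d}$. The kernel in direction $d$ is $K$. The remaining factor
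\[
\prod_{l=1}^mQ^*\big(\bX_{j_l}[\bj^{(1,l)},\dots,\bj^{(d-1,l)}]\big)
\]
is a function of $\bX[\bj^{(1)},\dots,\bj^{(d-1)},\bj]$ with values in $\bbU$. The normalizing powers of $n$ multiply to the required one.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
The range of $k$ is empty for $n<16$, so let $n\geq16$. Put
\[
m\triangleq\ell^{2d},\qquad\rho\triangleq200\ell^{2d},\qquad A\triangleq(32\ell^{16})^d,\qquad L\triangleq2A\ln n .
\]
We have $4d(m+1)\leq8dm\leq A<n^A$ and $4\rho\leq A^2\leq n^A$. Hence $e^L=n^{2A}\geq\max\{4n\rho,d(m+1)\}$. The degree in Theorem~\ref{thm:deck} is $D=\lceil60\cdot32^{d/2}\ell^{9d}\sqrt{n\ln n}\,\rceil$. Since $\ln n\leq\ell<2\log n$,
\[
m+(m+1)D\leq3mD\leq183\cdot32^{d/2}\ell^{11d}\sqrt{n\ln n}\leq(2\ell)^{12d}\sqrt n\leq k .
\]
Thus Theorem~\ref{thm:deck} applies. If $\bX$ and $\bY$ have the same $k$-deck, then every $(m,\rho)$-statistic satisfies
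\[
|\Phi(\bX)-\Phi(\bY)|\leq4d(m+1)\,n^{-2A}<n^{-A}=\delta_d .
\]
By Lemma~\ref{lem:label}, this forces $\bX=\bY$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Corollary~\ref{cor:principal}]
Let $k_0\triangleq\lceil\sqrt n\,(4\log n)^{12d}\rceil$. Group the $d$-tuples $(I_1,\dots,I_d)$ of $k_0$-subsets by their union $I$, which has at most $dk_0\leq k$ elements. The multiset of subarrays contributed by the group of $I$ is a function of $\bX[I,\dots,I]$. Hence the $k_0$-deck is determined by the principal decks of sizes at most $k$, and so by the principal $k$-deck. Theorem~\ref{thm:main} now gives the first statement.

For a hypergraph, let $\bX(i_1,\dots,i_d)$ indicate whether $\{i_1,\dots,i_d\}$ is an edge. For a permutation $\pi$, let $\bX(i,j)$ indicate whether $\pi(i)<\pi(j)$. In both cases $\bX$ determines the object, and $\bX[I,\dots,I]$ is a function of the subhypergraph or pattern induced on $I$.
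\end{IEEEproof}

\section{Conclusion}\label{sec:concl}

We proved that a $d$-dimensional array of side $n$ is determined by its subarrays of side $\sqrt n\,(\log n)^{O(d)}$. This lowers the exponent for matrices from $2/3$ to $1/2$, and shows that a single exponent suffices in every fixed dimension.

The true order of $\kappa_d(n)$ remains unknown, even for $d=1$, and the lower bound inherited from~\cite{DS} is far from our upper bound. We did not optimize the power of the logarithm, so the improvement takes effect only for very large $n$. Two natural next questions are whether this power can be made independent of $d$, and whether $\kappa_d(n)\leq\kappa_1(n)\,n^{o(1)}$ for every fixed $d$.

\appendices
\section{Proof of Lemma~\ref{lem:kernels}}\label{app:kernels}

1) The disc $\cR_\rho$ is invariant under conjugation and grows with $\rho$. When variables are added, let the new $\varphi$ ignore their signs. If a sign vector has no zero entry, then neither does its restriction to the old variables, so the new $\varphi$ is admissible.

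2) By part 1), we may assume that the two kernels have the same variables. Multiply their functions $\varphi$. The triangle inequality gives $\cR_\rho+\cR_{\rho'}\subseteq\cR_{\rho+\rho'}$.

3) The value $\sgn(j_A-u)$ is the largest entry of $\sigma_u(\bj)$ with index in $A$. Hence every condition below is a function of $\sigma_u(\bj)$. We set $\varphi=1$ except in the following cases.
\begin{itemize}
\item For the indicator of $j_A\leq j_B$, set $\varphi=0$ when $j_A=u$ and $j_B<u$.
\item For the indicator of $j_A<j_B$, set $\varphi=0$ when $j_A=u$ and $j_B\leq u$.
\item For $e^{-\zeta j_A}$, set $\varphi=e^{-\zeta}$ when $u\leq j_A$.
\item For $e^{-\zeta\max(j_B-j_A,0)}$, set $\varphi=e^{-\zeta}$ when $j_A<u\leq j_B$.
\end{itemize}
The value $0$ is used only on sign vectors with a zero entry. Also $0\in\cR_\rho$, and $|e^{-\zeta}|\leq1$ for $\zeta\in\cR_\rho$. Each of these functions $\varphi$ is therefore admissible, and its product over $u\in[n]$ is the stated function. \hfill$\blacksquare$

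\end{document}
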